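\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\ov}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
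\newcommand{\si}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\bos}{\mathrm{bos}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\title[The vanishing range of super Heisenberg coinvariants]{The exact vanishing range and the projective connection of super Heisenberg coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the highest degree in which the derived coinvariants attached to two isotropic subbundles of a super Heisenberg algebra are nonzero. This replaces the vanishing criterion of Felder, Kazhdan and Polishchuk by a necessary and sufficient condition, valid over any Noetherian base on which $2$ is invertible. For two Lagrangians over a smooth complex base, we construct a projective connection on all derived coinvariants without using a connection on the Heisenberg algebra, and we compute the class of its Picard algebroid.
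\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the vanishing theorem of Felder, Kazhdan and Polishchuk \cite[Thm.\ 3.37]{FKP}. Let $\pi:\HH\to\VV$ be a bundle of super Heisenberg algebras on a smooth complex superscheme $S$, and let $L_1,L_2\sub\HH$ be Lagrangian. They prove that the derived coinvariants $C_{L_1}(M(L_2))$ of the Fock module $M(L_2)$ live in degree $0$, provided that
\begin{equation}\label{FKP-eq}
\codim\{s \mid \dim(\pi(L_1)|_s^+\cap\pi(L_2)|_s^+)\ge i\}\ge i\quad\text{for all } i\ge1.
\end{equation}
If moreover $S$ is even and $\HH$ has a flat connection $\nabla$ preserving $L_2$, they show that the resulting sheaf is holonomic over their Picard algebroid $\cA_{\HH,\nabla,L_1}$. Our aim is to find the exact form of the first statement and to remove the hypotheses from the second.

Let $I,J\sub\HH$ be any isotropic subbundles. Put $r(s)=\dim(I|_s^+\cap J|_s^+)$ if $1\notin I|_s+J|_s$, and $r(s)=-\infty$ otherwise. Our main result (Theorem \ref{main-thm}) is that over every locally Noetherian superscheme on which $2$ is invertible,
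\begin{equation}\label{main-eq}
\sup\{i\mid H^{-i}C_I(M(J))\ne0\}=\sup_{s\in S}\,\bigl(r(s)-\dep\OO_{S,s}\bigr).
\end{equation}
The points where the supremum is attained are the associated points of the last nonzero sheaf. For smooth $S$, it follows that the higher derived coinvariants vanish if and only if $\codim\{r\ge i\}\ge i$ for all $i\ge1$. Thus \eqref{FKP-eq} is necessary when both Lagrangians lie in one splitting of $\HH$, but not in general. The number \eqref{main-eq} is also the top degree of a commutative Koszul complex, and in this form the result needs no Noetherian hypothesis (Theorem \ref{classical-thm}).

One would like the fibers of $(\HH,I,J)$ to determine every degree in which coinvariants occur. In odd characteristic this is true: all degrees from $0$ to \eqref{main-eq} occur. In characteristic $0$ it is false. We exhibit two pairs of Lagrangians over $\A^3$ that are isomorphic at each closed point and have coinvariants in different sets of degrees (Proposition \ref{counter-prop}). We do not compute the remaining cohomology sheaves in general. For modules other than $M(J)$ we prove an upper bound (Theorem \ref{modules-thm}). It extends \eqref{FKP-eq} to all holonomic modules, and shows that over an isotropic Grassmannian no module has higher derived coinvariants.

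For two Lagrangians over a smooth complex superscheme, we construct a Picard algebroid $\cA(L_1,L_2)$ that depends on no connection and acts on all derived coinvariants (Proposition \ref{action-prop}). These modules are always holonomic (Theorem \ref{hol-thm}), and $\cA(L_1,L_2)\simeq\cA_{\HH,\nabla,L_1}$ whenever $\nabla$ preserves $L_2$. Theorem \ref{class-thm} computes the classes of both algebroids. In \cite[Thm.\ 3.35]{FKP} the class of $\cA_{\HH,\nabla,L}$ is found when horizontal local complements and retractions exist, and otherwise only its image in $H^1(S,\Om^1)$ is found. Our formula holds in $H^2(S,\Om^{\ge1})$ with no assumption, and so covers algebroids that are not Zariski locally trivial.

The vanishing theorem of \cite{FKP} is proved with $D$-modules. We use instead the Auslander--Buchsbaum formula of Foxby and Iyengar for complexes of finite flat dimension \cite{FI} (see also \cite{SY}), and we prove the super version that we need. That the fiber vanishes where $r=-\infty$ was already noticed in the proof of \cite[Thm.\ 3.37]{FKP}, and our holonomicity argument follows that proof. For even Lagrangians in a split extension, our complexes are linear Batalin--Vilkovisky quantizations, which Gwilliam and Haugseng \cite{GH} showed to be invertible over Artinian bases but not in general. Formulas with half of a determinant class plus a correction term also occur in \cite{BGKP}.

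Section \ref{range-sec} treats vanishing. The results are stated in Sec.\ \ref{statements-sec} and proved in Sec.\ \ref{fibers-sec}--\ref{depth-sec}, and general modules are considered in Sec.\ \ref{modules-sec}. Section \ref{alg-sec} is devoted to Picard algebroids, and the appendix contains the counterexample.

\bigskip

\noindent
{\it Conventions}. The number $2$ is invertible on $S$. Points need not be closed, and $E|_s=E|_s^+\oplus E|_s^-$ is the fiber over the residue field $k(s)$. For a complex $P$ we put $H_i(P)=H^{-i}(P)$ and $\sup P=\sup\{i\mid H_i(P)\neq0\}$, with $\sup\emptyset=-\infty$. Local cohomology and associated points are taken over the even part $\OO_S^+$, and $\dep N_s=\inf\{j\mid H^j_{\fm_s}(N_s)\ne0\}$. For smooth $S$ we put $\codim s=\dim\OO_{S_{\bos},s}$ and $\codim Z=\inf_{s\in Z}\codim s$. The homological Koszul complex of commuting even operators $x_1,\dots,x_a$ on $N$ is denoted by $K(x_1,\dots,x_a;N)$.

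\section{The vanishing range}\label{range-sec}

\subsection{Heisenberg algebras and coinvariants}

We use the terminology of \cite[Sec.\ 2]{FKP}. Thus $0\to\OO_S\to\HH\xrightarrow{\pi}\VV\to0$ is an extension of a symplectic super vector bundle, with bracket $[h,h']=(\pi h,\pi h')$, and $U=U(\HH)$ is its enveloping algebra modulo $1_\HH=1$. A subbundle $I\sub\HH$ is isotropic (resp., Lagrangian) if $\pi$ identifies it with an isotropic (resp., Lagrangian) subbundle $\ov I\sub\VV$. We put
$$M(I)=U/UI,\quad M^r(I)=U/IU,\quad C_I(M)=M^r(I)\ot^{\mathbb L}_UM,$$
and abbreviate $C(I,J)=C_I(M(J))$. By the PBW theorem, $\gr M(J)=\Sym(\VV/\ov J)$. Hence $M(J)$ is flat over $\OO_S$, and its formation commutes with base change.

Let $r:S\to\Z_{\ge0}\cup\{-\infty\}$ be the function attached to $I$ and $J$ in the introduction. The condition $1\notin I|_s+J|_s$ means that $I$ and $J$ give the same lift of $\ov I|_s\cap\ov J|_s$. When it holds, $r(s)=\dim(\ov I|_s^+\cap\ov J|_s^+)$.

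\begin{example}\label{quad-ex}
Let $S$ be even, and let $\HH$ be spanned by $1,z_1,\dots,z_n,\pa_1,\dots,\pa_n$. A polynomial $f\in\OO_S[z]$ of degree at most $2$ defines a Lagrangian $L_f$, spanned by the $\pa_i+\pa_i(f)$. Then $C_f:=C(L_f,L_0)$ is the Koszul complex of these operators on $\OO_S[z]$, and $r(s)$ is the dimension of the critical locus of $f|_s$, with $\dim\emptyset=-\infty$. For polynomials in disjoint sets of variables, $C_{f+g}=C_f\ot C_g$.
\end{example}

\subsection{Statements of the results}\label{statements-sec}

\begin{theorem}\label{main-thm}
Let $S$ be locally Noetherian and let $I,J\sub\HH$ be isotropic subbundles. For $s\in S$ put
$$e(s)=\sup\{r(t)-\dep\OO_{S,t}\mid s\in\ov{\{t\}}\}.$$

\noindent
(i) The stalk of $C(I,J)$ at $s$ satisfies $\sup C(I,J)_s=e(s)$. In particular, \eqref{main-eq} holds.

\noindent
(ii) If $e=\sup C(I,J)$ is finite, the associated points of $H_e(C(I,J))$ are exactly the points $s$ with $r(s)-\dep\OO_{S,s}=e$.

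\noindent
(iii) If $p\OO_S=0$ for an odd prime $p$, then $H_i(C(I,J))_s\ne0$ if and only if $0\le i\le e(s)$.
\end{theorem}

\begin{cor}\label{smooth-cor}
Let $S$ be smooth over a field, and put $Z_i=\{s\mid r(s)\ge i\}$. Then
$$\sup C(I,J)=\sup_{i\ge0}\,(i-\codim Z_i).$$
Hence $C(I,J)$ is concentrated in degree $0$ if and only if $\codim Z_i\ge i$ for all $i\ge1$. In this case $H_0(C(I,J))$ is torsion free (that is, its associated points are generic points of $S$) if and only if all these inequalities are strict.
\end{cor}

The set $Z_i$ is contained in the set appearing in \eqref{FKP-eq}, and the two coincide if $\HH=\OO_S\oplus\VV$ and $I,J\sub\VV$. For an example where they differ, take $S=\Spec\C[t]$ and $f=tz$ in Example \ref{quad-ex}. Then $\ov L_f=\ov L_0$, so \eqref{FKP-eq} fails. But $Z_1=\{0\}$, so $C_f$ is concentrated in degree $0$.

Now let $S=\Spec R$ be arbitrary. After shrinking $S$, we can choose a homogeneous basis of $I$, with even elements $x_1,\dots,x_a$, and a homogeneous basis of $\HH/J$, with even elements $1,z_1,\dots,z_n$. Expand the image of $x_i$ in the latter basis and discard the terms containing odd basis vectors. This gives a polynomial $\ell_i\in R^+[z_1,\dots,z_n]$ of degree at most $1$.

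\begin{theorem}\label{classical-thm}
With no finiteness assumption on $R$, one has
$$\sup C(I,J)=\sup K(\ell_1,\dots,\ell_a;R[z_1,\dots,z_n]).$$
\end{theorem}

In the even case, the complex on the right computes the derived intersection of the affine subbundles cut out by $I$ and $J$ in $\Spec\bigl(\Sym(\HH)/(1_\HH-1)\bigr)$. So quantization does not change the top degree of this intersection.

\subsection{A local model and its fibers}\label{fibers-sec}

The standard complex $\bigwedge^\bullet I\ot M$ is unbounded when $I$ has an odd part. We first replace it by a bounded one.

\begin{lemma}\label{model-lem}
Let $x_1,\dots,x_a$ (even) and $\lambda_1,\dots,\lambda_b$ (odd) be a basis of $I$. Locally there is an even idempotent $\eps\in U$, commuting with the $x_i$ and nonzero in every fiber, such that
$$C_I(M)\simeq K(x_1,\dots,x_a;\eps M)$$
for every $U$-module $M$, also after any base change. In particular, if $M$ is $\OO_S$-flat, then $C_I(M)$ is locally a bounded complex of flat $\OO_S$-modules, whose fiber at $s$ is $C_{I|_s}(M|_s)$.
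\end{lemma}

\begin{proof}
Locally there are sections $y_i,\eta_j$ of $\HH$ dual to $x_i,\lambda_j$ under the bracket. Since $2$ is invertible, we can correct them by sections of $I$ so that they span an isotropic subbundle. Then $U=W\ot\Cl\ot U'$, where the Weyl algebra $W$ is generated by the $x_i,y_i$, the Clifford algebra $\Cl$ by the $\lambda_j,\eta_j$, and $U'$ by the centralizer of all these sections in $\HH$.

The elements $\eta_j\lambda_j=1-\lambda_j\eta_j$ are commuting idempotents. Let $\eps$ be their product. We have $\eps\lambda_j=0$ and $1-\eps\in\sum_j\lambda_jU$. So $U/\sum_j\lambda_jU\simeq\eps U$, which is a projective right $U$-module. Since $W=\OO[x]\ot\OO[y]$, left multiplications by $x_1,\dots,x_a$ form a regular sequence on $\eps U=W\ot\eps\Cl\ot U'$. Thus $K(x_1,\dots,x_a;\eps U)$ is a projective resolution of $M^r(I)$. The construction commutes with base change, and $\eps M$ is a direct summand of the $\OO_S$-module $M$.
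\end{proof}

\begin{lemma}\label{fiber-lem}
If $S$ is the spectrum of a field, then $\sup C(I,J)=r$.
\end{lemma}

\begin{proof}
Over a field, $U=U(\HH^+)\ot B$, where $B$ is the Clifford algebra of $\HH^-$, and $\eps\in B$. By Lemma \ref{model-lem},
$$C(I,J)\simeq C(I^+,J^+)\ot\eps(B/BJ^-).$$
The algebra $B$ has no nontrivial $\Z/2$-graded ideals, so the nonzero module $B/BJ^-$ is faithful. Hence the second factor is nonzero, and we may assume that $\HH$ is even.

Choose the basis of $I$ so that $\pi x_1,\dots,\pi x_\rho$ is a basis of $\ov I\cap\ov J$. For $i\le\rho$ write $x_i=x_i'+c_i$, where $x_i'\in J$ and $c_i$ is a scalar. Then $1\in I+J$ if and only if some $c_i$ is nonzero. Each $x_i'$ acts locally nilpotently on $M(J)$. So if $c_i\ne0$, then $x_i$ acts invertibly and the Koszul complex is acyclic.

Suppose that all $c_i$ vanish, so that $r=\rho$. The symbols of $x_{\rho+1},\dots,x_a$ are independent linear forms in $\gr M(J)=\Sym(\VV/\ov J)$. Hence $K(x_{\rho+1},\dots,x_a;M(J))$ resolves a module $N$ with $\gr N=\Sym(\VV/(\ov I+\ov J))$, and $C(I,J)\simeq K(x_1,\dots,x_\rho;N)$. This complex has no terms above degree $\rho$. The vacuum vector is nonzero in $N$ and is killed by $x_1,\dots,x_\rho\in J$, so $H_\rho\ne0$.
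\end{proof}

\subsection{Depth, and the proofs}\label{depth-sec}

For commutative rings the next lemma follows from \cite[Thm.\ 2.4]{FI}. It is essential that the homology is not assumed to be finitely generated.

\begin{lemma}\label{depth-lem}
Let $R$ be a Noetherian supercommutative ring, $P$ a bounded complex of flat $R$-modules, and $N$ any $R$-module. Then
$$\sup(P\ot_RN)=\sup_{s\in\Spec R}\bigl(\sup(P|_s)-\dep N_s\bigr).$$
If this number $e$ is finite, the supremum is attained exactly at the associated points of $H_e(P\ot_RN)$.
\end{lemma}

\begin{proof}
In the first two steps $R$ is local with residue field $k$, and $t=\sup(P\ot k)$.

\noindent
{\bf Step 1}. If $T$ is a nonzero $\fm$-power torsion module, then $\sup(P\ot T)=t$. Indeed, $T$ is a filtered union of modules of finite length, whose composition factors are $k$ up to parity. Hence $H_i(P\ot T)=0$ whenever $H_i(P\ot k)=0$. If $t$ is finite, choose a simple submodule $T_0\sub T$. Then $H_{t+1}(P\ot T/T_0)=0$, so the nonzero module $H_t(P\ot T_0)$ embeds in $H_t(P\ot T)$.

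\noindent
{\bf Step 2}. Computing with the \v Cech complex gives $R\Gamma_\fm(P\ot N)=P\ot R\Gamma_\fm(N)$. The truncations of $R\Gamma_\fm(N)$ induce a finite filtration with quotients $P\ot H^j_\fm(N)[-j]$. By Step 1, each quotient with $H^j_\fm(N)\ne0$ has supremum $t-j$. The one with $j=\dep N$ is the first term of the filtration, so the long exact sequence gives
\begin{equation}\label{AB-eq}
\sup R\Gamma_\fm(P\ot N)=t-\dep N.
\end{equation}

\noindent
{\bf Step 3}. Now let $R$ be general, $Q=P\ot N$ and $e=\sup Q$. For each $s$ we have $\sup R\Gamma_{\fm_s}(Q_s)\le e$. If $e$ is finite, then $H_e(R\Gamma_{\fm_s}(Q_s))=\Gamma_{\fm_s}(H_e(Q)_s)$, which is nonzero exactly when $s$ is associated to $H_e(Q)$. Such a point exists, since $H_e(Q)\ne0$ and $R^+$ is Noetherian. Both assertions now follow from \eqref{AB-eq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Let $R=\OO_{S,s}$ and $P=K(x_1,\dots,x_a;\eps M(J))$. By Lemmas \ref{model-lem} and \ref{fiber-lem}, $P$ is a bounded flat complex representing $C(I,J)_s$, and $\sup(P|_t)=r(t)$ for all $t\in\Spec R$. Lemma \ref{depth-lem} with $N=R$ gives (i) and (ii).

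For (iii), let $h$ run over the even elements of a homogeneous basis of $\HH$. Each $h^p$ is central in $U$, because $\ad(h^p)=(\ad h)^p$ kills $\HH$. The $R^+$-algebra $B$ generated by the $h^p$ and by $x_1,\dots,x_a$ is commutative and Noetherian, and it commutes with $\eps$. By the PBW theorem $M(J)$ is a finite $B$-module, and hence so is $\eps M(J)$. The Koszul homology of a finite module is rigid: $H_i=0$ with $i\ge0$ implies $H_j=0$ for all $j\ge i$. (Apply \cite[Thm.\ 17.6]{Eis} at the primes containing $x_1,\dots,x_a$; at the other primes the complex is acyclic.) So (iii) follows from (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{smooth-cor}]
The ring $\OO_{S,s}$ is an exterior algebra over the regular local ring $\OO_{S_{\bos},s}$, so its depth is $\codim s$. The formula is then a restatement of \eqref{main-eq}. If $C(I,J)$ is concentrated in degree $0$, the associated points of $H_0$ are the points with $r(s)=\codim s$. There is such a point of codimension $i\ge1$ if and only if $\codim Z_i=i$.
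\end{proof}

\begin{proof}[Proof of Theorem \ref{classical-thm}]
The assertion is local. So we may assume that $\HH$, $I$, $J$ and all chosen bases are defined over a finitely generated $\Z[1/2]$-subalgebra $R_0\sub R$. Both complexes are then of the form $P\ot_{R_0}R$, with $P$ a bounded flat complex over $R_0$. By Lemma \ref{depth-lem}, applied to the $R_0$-module $N=R$, it suffices to compare the fibers at each $s\in\Spec R_0$.

There $\ell_i$ is the image of $x_i$ in $\HH|_s^+/J|_s^+$. If $1$ lies in the span of the $\ell_i$, their Koszul complex is acyclic and $r(s)=-\infty$. Otherwise, after a change of basis, $r(s)$ of them vanish and the others have independent linear parts. In both cases the supremum is $r(s)$, as in Lemma \ref{fiber-lem}.
\end{proof}

\subsection{Arbitrary modules}\label{modules-sec}

Let $V$ be a complex symplectic superspace with $\dim V^+=2n$. Put $\fh=\C\oplus V$ and $W=U(\fh)$, and let $W_0\sub W$ be the Weyl algebra of $V^+$. We identify $\Spec\gr W_0$ with $V^+$ by the symplectic form. A finitely generated $W$-module $M$ is finitely generated over $W_0$, and we call it holonomic if it is holonomic over $W_0$. Consider the characteristic varieties
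$$\Sigma_k=\Ch\Ext^k_{W_0}(M,W_0)\sub V^+.$$
We use the following standard facts (see \cite[Sec.\ 2.6, App.\ D]{HTT}). One has $\Sigma_k\sub\Ch M$ and $\codim\Sigma_k\ge k$. The set $\Sigma_k$ is empty for $k>n$, and for holonomic $M$ it is empty for all $k\ne n$.

Let $S$ be smooth over $\C$ and let $I\sub\OO_S\ot\fh$ be isotropic. Denote by $T\to S_{\bos}$ the vector bundle with fibers $T_s=(\ov I|_s^+)^\perp\sub V^+$, and by $\ev:T\to V^+$ the natural map.

\begin{theorem}\label{modules-thm}
(i) For every finitely generated $W$-module $M$,
$$\sup C_I(\OO_S\ot M)\le\sup_k\,\bigl(k-\codim_T\ev^{-1}(\Sigma_k)\bigr).$$

\noindent
(ii) Let $I$ be Lagrangian and $M$ holonomic. If $\codim\{s\mid\dim(\ov I|_s^+\cap\Ch M)\ge i\}\ge i$ for all $i\ge1$, then $C_I(\OO_S\ot M)$ is concentrated in degree $0$.

\noindent
(iii) Let $S$ be the Grassmannian of isotropic subspaces of a given dimension in $V$ or in $\fh$, and let $I$ be the universal subbundle. Then $C_I(\OO_S\ot M)$ is concentrated in degree $0$ for every $W$-module $M$.
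\end{theorem}

\begin{proof}
Fix $s\in S$ and extend scalars to $k(s)$. Let $N$ be the right $W_0$-module $M^r(I|_s^+)$, so that $\gr N=\OO(T_s)$. By Lemma \ref{model-lem}, the fiber $C_{I|_s}(M)$ is a direct summand of
$$N\ot^{\mathbb L}_{W_0}M\simeq R\Hom_{W_0^{op}}(R\Hom_{W_0}(M,W_0),N).$$
Put $E^k=\Ext^k_{W_0}(M,W_0)$. The homology $H_i$ of this complex is filtered by subquotients of the groups $\Ext^j(E^k,N)$ with $k-j=i$. For a suitable filtration, $\gr\Ext^j(E^k,N)$ is a subquotient of $\Ext^j_{\gr W_0}(\gr E^k,\OO(T_s))$ \cite[App.\ D]{HTT}. The latter vanishes for $j<\codim_{T_s}(T_s\cap\Sigma_k)$, since $T_s$ is smooth. Lemma \ref{depth-lem} now gives
\begin{equation}\label{modules-eq}
\sup C_I(\OO_S\ot M)\le\sup_{s,k}\,\bigl(k-\codim_{T_s}(T_s\cap\Sigma_k)-\codim s\bigr).
\end{equation}
As $T$ is flat over $S_{\bos}$, the sum of the two codimensions is at least $\codim_T\ev^{-1}(\Sigma_k)$. This proves (i). In (ii) only $k=n$ occurs, and $T_s=\ov I|_s^+$ has dimension $n$, so the right side of \eqref{modules-eq} is at most $0$.

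In (iii) we may assume that $M$ is finitely generated, by passing to a direct limit. The map $\ev$ is $\operatorname{Sp}(V^+)$-equivariant, hence flat over the orbit $V^+\setminus\{0\}$. The fiber $\ev^{-1}(0)$ is the zero section, which has codimension at least $n$. Therefore $\codim_T\ev^{-1}(\Sigma_k)\ge k$ for all $k\le n$, and (i) applies.
\end{proof}

\section{Picard algebroids}\label{alg-sec}

In this section $S$ is smooth over $\C$. A Picard algebroid is a transitive Lie algebroid whose anchor has kernel $\OO_S$, with $[D,c]=\xi(c)$ for $c\in\OO_S$ and $D$ with anchor $\xi$. On its modules, $\OO_S$ is required to act by multiplication. We write multilinear formulas for even arguments only. The general case follows by extending scalars to a Grassmann algebra (the even rules principle \cite[Sec.\ 1.7]{DM}).

\subsection{The algebroid of a pair of Lagrangians}\label{pair-sec}

Let $\DD$ be the Lie algebroid of derivations of $U$ preserving $\OO_S$ and $\HH$, the anchor being restriction to $\OO_S$. The kernel of the anchor is $\ad U_{\le2}$. For a Lagrangian $L$, the basis in the proof of Lemma \ref{model-lem} shows that the pair $(\HH,L)$ is locally constant. Hence every vector field lifts locally to a section of $\DD$ preserving $L$. In the same basis one sees that
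$$\fn(L):=\{q\in U_{\le2}\mid [q,L]\sub L\}=\OO_S\oplus L\HH=\OO_S\oplus\HH L.$$
Let $\chi_L^r,\chi_L^l:\fn(L)\to\OO_S$ be the projections along $L\HH$ and along $\HH L$, respectively.

Let $\GG$ be the Lie algebroid of pairs $D=(\de,q)\in\DD\oplus U_{\le2}$, viewed as operators $D(u)=\de(u)+qu$ on $U$. Its bracket is
$$[D,D']=([\de,\de'],\ \de q'-\de'q+[q,q']).$$
Put $\de_1=\de+\ad q$ and $\de_2=\de$. Both maps $D\mapsto\de_k$ preserve brackets, and
\begin{equation}\label{Leibniz-eq}
D(uw)=\de_1(u)w+uD(w)=D(u)w+u\de_2(w).
\end{equation}

For Lagrangians $L_1,L_2$, let $\GG(L_1,L_2)\sub\GG$ be given by the conditions $\de_1L_1\sub L_1$ and $\de_2L_2\sub L_2$. This subalgebroid is transitive, since two lifts of a vector field to $\DD$ differ locally by some $\ad q$. The kernel of its anchor consists of the operators
\begin{equation}\label{kernel-eq}
D(u)=q_1u+uq_2,\qquad q_k\in\fn(L_k).
\end{equation}
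For these, $q=q_1+q_2$, $\de_1=\ad q_1$ and $\de_2=-\ad q_2$. The pair $(q_1,q_2)$ is unique up to adding $(c,-c)$ with $c\in\OO_S$, so $\chi(D)=\chi^r_{L_1}(q_1)+\chi^l_{L_2}(q_2)$ is well defined. The kernel of $\chi$ corresponds to the pairs in $L_1\HH\oplus\HH L_2$. It is a Lie ideal, because by \eqref{Leibniz-eq} the bracket with $D'$ sends $(q_1,q_2)$ to $(\de_1'q_1,\de_2'q_2)$.

\begin{definition}
The Picard algebroid of $(L_1,L_2)$ is $\cA(L_1,L_2)=\GG(L_1,L_2)/\ker\chi$.
\end{definition}

Suppose that $\nabla$ is a flat Heisenberg connection on $\HH$, that is, a flat splitting of the anchor of $\DD$. The Picard algebroid $\cA_{\HH,\nabla,L}$ of \cite[Sec.\ 3.3]{FKP} consists of the operators $D$ on $M^r(L)$ for which there is a vector field $\xi$ with $D(mu)=D(m)u+m\nabla_\xi(u)$. Let $\GG(\nabla,L)\sub\GG$ be given by $\de_1L\sub L$ and $\de_2=\nabla_\xi$, where $\xi$ is the anchor of $D$. It is transitive, and the kernel of its anchor is $\fn(L)$. By \eqref{Leibniz-eq} it acts on $M^r(L)$ by operators of the above kind, and $L\HH$ acts by zero. A morphism of Picard algebroids is an isomorphism, so
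\begin{equation}\label{FKP-alg-eq}
\cA_{\HH,\nabla,L}=\GG(\nabla,L)/\ker\chi_L^r.
\end{equation}

\begin{prop}\label{action-prop}
(i) Every sheaf $H_i(C(L_1,L_2))$ is canonically a module over $\cA(L_1,L_2)$.

\noindent
(ii) If a flat Heisenberg connection $\nabla$ preserves $L_2$, then $\cA_{\HH,\nabla,L_1}\simeq\cA(L_1,L_2)$, and the action in (i) agrees with that of \cite[Prop.\ 3.14]{FKP}.
\end{prop}

\begin{proof}
(i) By \cite[Lem.\ 2.1]{FKP}, $C(L_1,L_2)$ is represented by $\bigwedge^\bullet L_1\ot M(L_2)$, with
$$d(\omega\ot m)=\sum_i(-1)^{i-1}\omega_i\ot x_im.$$
Here $\omega=x_1\wedge\dots\wedge x_k$, and $\omega_i$ is obtained by omitting $x_i$. By \eqref{Leibniz-eq}, each $D\in\GG(L_1,L_2)$ descends to $M(L_2)$ and satisfies $D(xm)=\de_1(x)m+xD(m)$. So $\GG(L_1,L_2)$ acts on the complex by the Leibniz rule, through $\de_1$ on $L_1$ and through $D$ on $M(L_2)$.

It remains to show that $\ker\chi$ acts by zero on homology. A pair $(0,q_2)$ with $q_2\in\HH L_2$ already acts by zero on the complex. For $l\in L_1$ and $h\in\HH$, put $\kappa(\omega\ot m)=l\wedge\omega\ot hm$. Then
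$$(d\kappa+\kappa d)(\omega\ot m)=\omega\ot lhm+\sum_i(-1)^{i-1}[h,x_i]\,l\wedge\omega_i\ot m.$$
Since $[lh,x_i]=[h,x_i]\,l$, the right side is the action of the pair $(lh,0)$.

\noindent
(ii) The inclusion $\GG(\nabla,L_1)\sub\GG(L_1,L_2)$ and \eqref{FKP-alg-eq} give the isomorphism. The action of \cite{FKP} is defined on $M^r(L_1)\ot_UB$, where $B$ is the bar resolution of $M(L_2)$ with the connection induced by $\nabla$. The algebroid $\GG(\nabla,L_1)$ also acts on $(\bigwedge^\bullet L_1\ot U)\ot_UB$. This complex maps to both $M^r(L_1)\ot_UB$ and $\bigwedge^\bullet L_1\ot M(L_2)$ by equivariant quasi-isomorphisms.
\end{proof}

\subsection{Splittings of the Heisenberg extension}

The even local splittings $\si:\VV\to\HH$ form a torsor over the even sections $v$ of $\VV$, with $(\si+v)(w)=\si(w)+(v,w)$. We call $\si$ {\it adapted} to $L$ if $\si(\ov L)=L$. Adapted splittings exist locally, and form a torsor over the even sections of $\ov L$.

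For $\de\in\DD$ define $\de\cdot\si\in\VV$ by $\de(\si w)=\si(\de w)+(\de\cdot\si,w)$. The definition gives
\begin{equation}\label{dot-eq}
\de\cdot(\si+v)=\de\cdot\si+\de v,\qquad [\de,\de']\cdot\si=\de(\de'\cdot\si)-\de'(\de\cdot\si).
\end{equation}
If $\de L\sub L$ and $\si$ is adapted to $L$, then $\de\cdot\si$ is orthogonal to $\ov L$, so
\begin{equation}\label{adapted-eq}
\de\cdot\si\in\ov L.
\end{equation}

Every $q\in U_{\le2}$ is uniquely of the form $c+\si(u)+q''$, where $q''$ is a sum of symmetrized products $\frac12(\si(u_1)\si(u_2)+\si(u_2)\si(u_1))$. We put $q(\si)=c$ and $q\cdot\si=(\ad q)\cdot\si=u$. For a linear form $\phi$ on a Lie algebroid we write $d\phi(D,D')=\xi\phi(D')-\xi'\phi(D)-\phi([D,D'])$, where $\xi,\xi'$ are the anchors of $D,D'$.

\begin{lemma}\label{split-lem}
(i) One has $q(\si+v)=q(\si)+(q\cdot(\si+\frac v2),v)$.

\noindent
(ii) The form $\phi_\si(D)=q(\si)$ on $\GG$ satisfies
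$$d\phi_\si(D,D')=(\de_2\cdot\si,\de_2'\cdot\si)-(\de_1\cdot\si,\de_1'\cdot\si).$$

\noindent
(iii) If $\si$ is adapted to $L$ and $q\in\fn(L)$, then
$$\chi^r_L(q)=q(\si)+\tfrac12\str(\ad q|_L),\qquad \chi^l_L(q)=q(\si)-\tfrac12\str(\ad q|_L).$$
\end{lemma}

\begin{proof}
(i) We have $\si(u)=(\si+v)(u)+(u,v)$. Hence both sides equal $c$ for $q=c$, $(u,v)$ for $q=\si(u)$, and $(u_1,v)(u_2,v)$ for a symmetrized product.

\noindent
(ii) Checking the same three cases, we find that for $\de$ with anchor $\xi$,
$$\xi(q'(\si))=(\de q')(\si)+(q'\cdot\si,\de\cdot\si).$$
Taking $\de=\ad q$ gives $[q,q'](\si)=(q\cdot\si,q'\cdot\si)$. Therefore
$$d\phi_\si(D,D')=(q'\cdot\si,\de_2\cdot\si)-(q\cdot\si,\de_2'\cdot\si)-(q\cdot\si,q'\cdot\si).$$
This is the assertion, since $\de_1\cdot\si=\de_2\cdot\si+q\cdot\si$.

\noindent
(iii) The formulas hold on $\OO_S$. For $l\in L$ and $h\in\HH$, both $\ad(lh)$ and $\ad(hl)$ act on $L$ by $x\mapsto[h,x]\,l$, which has supertrace $[h,l]$. On the other hand, $(lh)(\si)=-\frac12[h,l]$ and $(hl)(\si)=\frac12[h,l]$. So the right sides vanish on $L\HH$ and on $\HH L$, respectively.
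\end{proof}

\subsection{The classes of the two algebroids}

A connection on a Picard algebroid $\cA$ amounts to an even linear retraction $\theta:\cA\to\OO_S$, and its curvature is the $2$-form $-d\theta$. Local retractions $\theta_i$ give a \v Cech--de Rham cocycle $(\theta_i-\theta_j,-d\theta_i)$. Its class $c(\cA)\in H^2(S,\Om^{\ge1})$ determines $\cA$ up to isomorphism (see \cite[Sec.\ 2.1]{BB}). If all $d\theta_i$ vanish, we obtain a class in $H^1(S,\Om^{1,cl})$. The class $c_1$ of a line bundle is the class of its Atiyah algebroid. A local generator $\beta$ of the line bundle gives the closed retraction $\tau_\beta(\de)=\de(\beta)/\beta$. For $\Ber L$, the form $\tau_\beta$ restricts to the supertrace on linear endomorphisms of $L$.

We now define the two correction terms. For $k=1,2$ choose local splittings $\si^k_i$ adapted to $L_k$, and put
$$v_i=\si_i^2-\si_i^1,\qquad l^k_{ij}=\si_j^k-\si_i^k\in\ov L_k,\qquad \gamma_{ij}=\tfrac12(l^1_{ij},v_i)+\tfrac12(l^2_{ij},v_j).$$
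To see that $\gamma_{ij}$ is a cocycle, write $\si^1_i=\si+x_i$ and $\si_i^2=\si+y_i$ for an auxiliary local splitting $\si$. Then
$$2\gamma_{ij}=(x_i,x_j)-(y_i,y_j)+(x_j,y_j)-(x_i,y_i).$$
The coboundary of $(x_i,x_j)$ is $(x_j-x_i,x_k-x_i)=0$, and the same holds for $y$. Applying this to the union of two systems of splittings shows that the class $\gamma(L_1,L_2)\in H^1(S,\OO_S)$ does not depend on the choices.

Next, given $L$ and a flat Heisenberg connection $\nabla$, consider the subcomplex
$$F=[\ov L\to\Om^1\ot\VV\to\Om^2\ot\VV\to\cdots]$$
of the de Rham complex of $\VV$. As $\ov L$ is isotropic, the symplectic form gives a pairing $F\ot F\to\Om^{\ge1}$. Choose local splittings $\si_i$ adapted to $L$, and put $l_{ij}=\si_j-\si_i$ and $\alpha_i(\xi)=\nabla_\xi\cdot\si_i$. By \eqref{dot-eq} we have $\alpha_j-\alpha_i=\nabla l_{ij}$ and $\nabla\alpha_i=0$, and changing the $\si_i$ changes $(l_{ij},\alpha_i)$ by a coboundary. So we get a class $\nu\in H^1(S,F)$. Its square $(\nu,\nu)\in H^2(S,\Om^{\ge1})$ is represented by
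\begin{equation}\label{square-eq}
\bigl((l_{ij},\alpha_j)-(\alpha_i,l_{ij}),\ (\alpha_i,\alpha_i)\bigr),
\end{equation}
where $(\alpha_i,\alpha_i)(\xi,\xi')=2(\alpha_i(\xi),\alpha_i(\xi'))$.

\begin{theorem}\label{class-thm}
(i) For any Lagrangians $L_1,L_2\sub\HH$, the algebroid $\cA(L_1,L_2)$ is Zariski locally trivial, and in $H^1(S,\Om^{1,cl})$ one has
$$c(\cA(L_1,L_2))=\tfrac12c_1(\Ber L_1)+\tfrac12c_1(\Ber L_2)+d\gamma(L_1,L_2).$$

\noindent
(ii) For any flat Heisenberg connection $\nabla$ and any Lagrangian $L\sub\HH$, in $H^2(S,\Om^{\ge1})$ one has
$$c(\cA_{\HH,\nabla,L})=\tfrac12c_1(\Ber L)-\tfrac12(\nu,\nu).$$
\end{theorem}

\begin{proof}
(i) Let $\si^k$ be adapted to $L_k$, and let $\beta_k$ generate $\Ber L_k$. Put $v=\si^2-\si^1$ and $\mu=\si^1+\frac v2$. On $\GG(L_1,L_2)$ define
\begin{equation}\label{psi-eq}
\psi(D)=q(\si^1)-(\de_2\cdot\mu,v)=q(\si^2)-(\de_1\cdot\mu,v).
\end{equation}
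The two expressions agree by Lemma \ref{split-lem}(i). By the same lemma, $\psi$ takes the value $q_1(\si^1)+q_2(\si^2)$ on the operator \eqref{kernel-eq}. So by Lemma \ref{split-lem}(iii), the form
$$\theta(D)=\psi(D)+\tfrac12\tau_{\beta_1}(\de_1)+\tfrac12\tau_{\beta_2}(\de_2)$$
restricts to $\chi$ on the kernel of the anchor. Hence it descends to a retraction of $\cA(L_1,L_2)$.

We claim that $d\psi=0$. By \eqref{dot-eq}, the differential of the form $D\mapsto(\de_2\cdot\mu,v)$ is
$$(\de_2'\cdot\mu,\de_2v)-(\de_2\cdot\mu,\de_2'v)=(\de_2\cdot\si^1,\de_2'\cdot\si^1)-(\de_2\cdot\si^2,\de_2'\cdot\si^2).$$
Combining this with Lemma \ref{split-lem}(ii), we get
$$d\psi(D,D')=(\de_2\cdot\si^2,\de_2'\cdot\si^2)-(\de_1\cdot\si^1,\de_1'\cdot\si^1).$$
Both terms vanish by \eqref{adapted-eq}. Thus $\theta$ is a flat connection.

Now replace $\si^2$ by $\si^2+l$ with $l\in\ov L_2$. The sections $\de_2\cdot\si^2$ and $\de_2l$ lie in $\ov L_2$, so the first expression in \eqref{psi-eq} changes by
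$$-(\de_2\cdot\mu,l)-\tfrac12(\de_2l,v)=\tfrac12(\de_2v,l)+\tfrac12(v,\de_2l)=\tfrac12\xi(v,l).$$
If instead we replace $\si^1$ by $\si^1+l$ with $l\in\ov L_1$, the second expression changes by $(\de_1\cdot\mu,l)-\frac12(\de_1l,v)$, which is again $\frac12\xi(v,l)$. Changing first $\si^1$ and then $\si^2$ gives
$$\psi_j-\psi_i=\tfrac12d\bigl((v_i,l^1_{ij})+(v_i-l^1_{ij},l^2_{ij})\bigr)=-d\gamma_{ij},$$
where we used $v_j=v_i-l^1_{ij}+l^2_{ij}$. The terms $\tau_{\beta_k}$ contribute the Chern classes, and (i) follows.

\noindent
(ii) Let $\beta_i$ be local generators of $\Ber L$. By Lemma \ref{split-lem}(iii) and \eqref{FKP-alg-eq}, the forms $\theta_i(D)=q(\si_i)+\frac12\tau_{\beta_i}(\de_1)$ on $\GG(\nabla,L)$ descend to retractions of $\cA_{\HH,\nabla,L}$. Lemma \ref{split-lem}(ii) and \eqref{adapted-eq} give
$$-d\theta_i=-\tfrac12(\alpha_i,\alpha_i).$$
The splitting $\mu=\si_i+\frac12l_{ij}$ is adapted to $L$, so $(\de_1\cdot\mu,l_{ij})=0$. Hence, by Lemma \ref{split-lem}(i),
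$$q(\si_i)-q(\si_j)=-(q\cdot\mu,l_{ij})=(\nabla_\xi\cdot\mu,l_{ij})=\tfrac12(\alpha_i(\xi)+\alpha_j(\xi),l_{ij}).$$
Comparing with \eqref{square-eq} gives the formula.
\end{proof}

\begin{remark}
The transition forms in (ii) agree with those in \cite[Sec.\ 3.8]{FKP}; the new ingredient is the curvature. It can be nonzero in an essential way. Let $S=\Spec\C[x^{\pm1},y^{\pm1}]$, and let $\VV$ be constant with even basis $u_1,u_2$, where $(u_1,u_2)=1$. On $\HH=\OO_S\oplus\si(\VV)$ take the flat connection with $\alpha=u_1\frac{dx}x+u_2\frac{dy}y$, and let $L$ be spanned by $\si(u_1)$. The curvature is $-\frac{dx}x\wedge\frac{dy}y$. It has nonzero iterated residue, so it is not exact on any nonempty open set. Thus $\cA_{\HH,\nabla,L}$ is nowhere Zariski locally trivial, and it has no class in $H^1(S,\Om^{1,cl})$.
\end{remark}

\subsection{Holonomicity}

Restriction to $S_{\bos}$ is an exact equivalence between the categories of $D$-modules on $S$ and on $S_{\bos}$ \cite{Pen}. The same then holds for modules over a locally trivial Picard algebroid. We call such a module holonomic if its restriction is holonomic.

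\begin{theorem}\label{hol-thm}
For any Lagrangians $L_1,L_2\sub\HH$ and any $i$, the $\cA(L_1,L_2)$-module $H_i(C(L_1,L_2))$ is holonomic.
\end{theorem}

\begin{proof}
{\bf Step 1}. The module structure involves no choices and the assertion is local. So we may assume that $(\HH,L_2)=\OO_S\ot(\fh,L)$ is constant. Apply Proposition \ref{action-prop}(ii) to the constant connection. It identifies our module with $\Tor_i^{U(\fh)}(M^r(L_1),M(L))$, on which the algebroid acts through the first argument. The algebroid and its module $M^r(L_1)$ are compatible with pullback \cite[Lem.\ 3.9]{FKP}. Since restriction to $S_{\bos}$ is exact, we may assume that $S$ is even.

\noindent
{\bf Step 2}. Now $L_k=L_k^+\oplus L_k^-$, and the module is the tensor product of the twisted $D$-modules $H_i(C(L_1^+,L_2^+))$ and $C(L_1^-,L_2^-)$. By Lemma \ref{model-lem}, the second factor is a vector bundle of finite rank. Tensoring with it preserves holonomicity, so we may assume that $\HH$ is even.

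\noindent
{\bf Step 3}. Near a closed point, choose a constant Lagrangian transversal to both $\ov L_1$ and $\ov L_2$. This puts us in the situation of Example \ref{quad-ex}, with $L_1=L_f$ and $L_2=L_0$. For a vector field $\xi$ consider $D_\xi=(\xi,\xi(f))\in\GG$. The corresponding $\de_1$ kills each $\pa_i+\pa_i(f)$. So $\xi\mapsto D_\xi$ is a flat connection on $\cA(L_1,L_2)$, and it acts on the Koszul complex by $\xi+\xi(f)$. Thus $C_f$ is the shifted relative de Rham complex of $\OO e^f$ for the projection $p:S\times\A^n\to S$, with its Gauss--Manin action. Hence $H_i(C_f)=H^{-i}p_+(\OO e^f)$, and direct images preserve holonomicity \cite[Thm.\ 3.2.3]{HTT}.
\end{proof}

\appendix

\section{The fibers do not determine the other degrees}

Let $S=\Spec\C[t_1,t_2,t_3]$ and $\Delta=t_1t_3-t_2^2$. In the notation of Example \ref{quad-ex}, consider the following polynomials in $z_1,\dots,z_8$:
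\begin{align*}
f&=t_1z_1^2+2t_2z_1z_2+t_3z_2^2+g,\\
f'&=\Delta z_1^2+(t_1z_2+t_2z_3+t_3z_4)^2+g,
\end{align*}
where $g=z_5(1-t_1z_6-t_2z_7-t_3z_8)$.

\begin{prop}\label{counter-prop}
The triples $(\HH,L_f,L_0)$ and $(\HH,L_{f'},L_0)$ have isomorphic fibers at every closed point of $S$. However, $H_i(C_f)\ne0$ exactly for $i=4$, while $H_i(C_{f'})\ne0$ exactly for $i=3,4$.
\end{prop}

\begin{proof}
The quadratic forms $f-g$ and $f'-g$ in $z_1,\dots,z_4$ both have rank $2$ where $\Delta\ne0$, rank $0$ at the origin, and rank $1$ elsewhere. So at each closed point they differ by a linear substitution, which proves the first assertion.

Let $Q$ be the complex of $t_1z_1^2+2t_2z_1z_2+t_3z_2^2$ in two variables, and let $Q'$ be the complex of $\Delta z_1^2$ in one variable. By Corollary \ref{smooth-cor} both are sheaves in degree $0$, and both are nonzero at the generic point. Let $j:S\setminus\{0\}\to S$ be the inclusion. The other summands of $f$ and $f'$ are the zero polynomial in $z_3,z_4$, the square $(t_1z_2+t_2z_3+t_3z_4)^2$, and $g$. Away from the origin, each of them has a Hessian of constant corank $2$ and a nonempty critical locus. By \cite[Cor.\ 2.3(ii)]{FKP}, its complex there is the determinant of the kernel of the Hessian, placed in homological degree $2$. Line bundles on $S\setminus\{0\}$ are trivial, so
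$$j^*C_f\simeq j^*Q[4],\qquad j^*C_{f'}\simeq j^*Q'[4].$$

Let $\fm$ be the ideal of the origin. For a bounded flat complex $P$ we have $R\Gamma_\fm(P)\simeq P\ot H^3_\fm(\OO_S)[-3]$. Apply Step 1 of the proof of Lemma \ref{depth-lem}. It shows that $R\Gamma_\fm(P)=0$ if $P|_0$ is acyclic. It also shows that if $P|_0$ has homology exactly in degree $\rho$, then $H^k_\fm(P)\neq0$ exactly for $k=3-\rho$.

Since $g|_0=z_5$ has no critical points, $R\Gamma_\fm(C_f)=R\Gamma_\fm(C_{f'})=0$. Hence
$$C_f\simeq Rj_*j^*Q[4],\qquad C_{f'}\simeq Rj_*j^*Q'[4].$$
The fibers $Q|_0$ and $Q'|_0$ are the shifted de Rham complexes of $\A^2$ and $\A^1$, so $\rho=2$ and $\rho=1$, respectively. Thus $H^k_\fm(Q)\ne0$ exactly for $k=1$, and $H^k_\fm(Q')\ne0$ exactly for $k=2$. It remains to use the isomorphism $R^kj_*j^*\simeq H_\fm^{k+1}$, valid for $k\ge1$.
\end{proof}

\end{document}
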